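\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, url, hyperref}
\usepackage[margin=1.25in,centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}

\title{Exact fillings of unit cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be an exact symplectic filling of the unit cotangent bundle of a closed oriented surface $\Sigma_g$, with $g\geq 2$. We prove that $W$ is joined to the disk cotangent bundle by a one-sided s-cobordism rel boundary. Moreover, the largest residually finite quotient of $\pi_1(W)$ is $\pi_1(\Sigma_g)$, and the corresponding cover of $W$ is acyclic. It follows that $W$ is s-cobordant to the disk cotangent bundle if and only if $\pi_1(W)$ is residually finite. This extends a theorem of Sivek and Van Horn-Morris about Stein fillings. Among all strong fillings, the one-sided s-cobordism exists precisely for those with torsion first Chern class.
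\end{abstract}

\maketitle

\section{Introduction}

Let $(Y_g,\xi_g)$ be the unit cotangent bundle of a closed oriented surface $\Sigma_g$ of genus $g$, with its canonical contact structure. It bounds the Stein domain $D_g=DT^*\Sigma_g$. A conjecture which Li, Mak, and Yasui \cite[Conjecture~1.5]{lmy} learned from Wendl predicts that it has no other exact filling, up to diffeomorphism. For $g=0$ and $g=1$ this follows from work of McDuff \cite{mcduff} and Wendl \cite{wendl}, which even covers all minimal strong fillings. From now on we take $g\geq2$.

In this range strong fillings are plentiful: they can have arbitrarily large $b_2$ \cite{lmy}, and Geiges and Zehmisch \cite{gz} showed that they realize every finitely presented fundamental group. There are two main results in support of the conjecture. Li, Mak, and Yasui \cite[Theorem~1.4]{lmy} proved that an exact filling has $c_1=0$ and has the integral homology and intersection form of $D_g$. Sivek and Van Horn-Morris \cite{svhm} obtained most of this independently, and proved that a \emph{Stein} filling is s-cobordant rel boundary to $D_g$. As far as we know, the fundamental group of an exact filling has so far been constrained only through this computation of homology.

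We extend the second result to exact fillings in the following form. A \emph{one-sided s-cobordism rel boundary} from a filling $W$ to $D_g$ is a compact topological 5-manifold $V$ with
\[ \partial V = -W \cup (Y_g\times[0,1]) \cup D_g \]
such that $D_g\hookrightarrow V$ is a simple homotopy equivalence. It is an s-cobordism if $W\hookrightarrow V$ is one as well.

\begin{theorem}\label{thm:main-cobordism}
Every exact filling $W$ of $(Y_g,\xi_g)$ admits a one-sided s-cobordism rel boundary to $DT^*\Sigma_g$.
\end{theorem}

The only thing that can keep $V$ from being an s-cobordism is the kernel of $\pi_1(W)\to\pi_1(V)$, and we identify this kernel.

\begin{theorem}\label{thm:main-group}
Let $W$ be an exact filling of $(Y_g,\xi_g)$, and let $P$ be the intersection of the finite index subgroups of $\pi_1(W)$. Then the projection $Y_g\to\Sigma_g$ extends to a map $W\to\Sigma_g$ which induces an isomorphism
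\[ \pi_1(W)/P \cong \pi_1(\Sigma_g), \]
and the cover of $W$ with fundamental group $P$ has the integral homology of a point.
\end{theorem}

In particular $P$ is perfect, and Quillen's plus construction on $W$ with respect to $P$ has the homotopy type of $\Sigma_g$. Since linear representations of $\pi_1(W)$ kill $P$, the spaces $W$ and $\Sigma_g$ have the same finite covers and the same finite rank local systems, with the same homology. Theorem~\ref{thm:main-cobordism} is proved below as Theorem~\ref{thm:cobordism}, and Theorem~\ref{thm:main-group} as Theorems~\ref{thm:retraction} and~\ref{thm:acyclic}.

\begin{corollary}\label{cor:main}
For an exact filling $W$ of $(Y_g,\xi_g)$, the following are equivalent.
\begin{enumerate}
\item $W$ is s-cobordant rel boundary to $DT^*\Sigma_g$.
\item $\pi_1(W)$ is residually finite.
\item $\pi_1(W)$ has no nontrivial perfect normal subgroup.
\item The image of $\pi_1(Y_g)$ has finite index in $\pi_1(W)$.
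\item $W$ has the homotopy type of a 2-complex.
\end{enumerate}
\end{corollary}

Stein fillings satisfy (5), so this contains the main theorem of \cite{svhm}.

\begin{remark}
We use exactness only through the vanishing of $c_1$, and all three statements hold for strong fillings with torsion first Chern class. This is the largest possible class of strong fillings for Theorem~\ref{thm:main-cobordism}, as we show in Theorem~\ref{thm:cobordism}.
\end{remark}

The argument of \cite{svhm} depends throughout on the fact that a Stein domain has no 3-handles. This makes $\pi_1(W)$ a quotient of $\pi_1(Y_g)$, forces covers of $W$ to have connected boundary, and allows asphericity to be read off from a presentation of $\pi_1(W)$. For an exact filling we have none of this, and at the outset there is no map between $\pi_1(W)$ and $\pi_1(\Sigma_g)$ to work with.

Our symplectic tool is the method of Calabi-Yau caps from \cite{lmy}. In Section~\ref{sec:caps} we build such caps for sufficiently many finite covers of $Y_g$, including covers which unwrap the fiber. In Section~\ref{sec:covers} we use them to show that every finite cover of $W$ again fills a unit cotangent bundle. Section~\ref{sec:topology} then has three steps. We pass from $\ell$-adic to unitary representations, through the representation variety of $\pi_1(\Sigma_g)$, to show that every finite cover of $\Sigma_g$ comes from one of $W$; an argument of Grothendieck then yields the map $W\to\Sigma_g$. Next, a lemma about modules over surface groups carries information about homology from finite covers to the infinite one. Finally, five-dimensional surgery produces the cobordism.

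These results stop short of the conjecture. We do not obtain a diffeomorphism, and we do not prove that $P$ is trivial. For instance, we cannot rule out an exact filling diffeomorphic to the connected sum of $D_g$ with a homology 4-sphere whose fundamental group is infinite but has no nontrivial finite quotients. Such a summand is invisible to the finite covers on which our method relies.

\section{Calabi-Yau caps}\label{sec:caps}

Following \cite{lmy}, a \emph{Calabi-Yau cap} is a strong concave filling whose first Chern class is torsion. We similarly call a strong convex filling with torsion first Chern class a \emph{Calabi-Yau filling}. Caps and fillings are compact and connected. We use them through the following consequence of Seiberg-Witten theory.

\begin{proposition}\label{prop:closed}
Let $W$ be a Calabi-Yau filling of a possibly disconnected contact 3-manifold, and form $Z$ by attaching a Calabi-Yau cap to each component of $\partial W$. If $b_2^+(Z)\geq2$, then
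\[ (b_1(Z),b_2^+(Z),b_2^-(Z)) \in \{(0,3,19),\ (4,3,3),\ (3,2,2)\}. \]
\end{proposition}

\begin{proof}
After we rescale the caps and insert pieces of symplectizations, $Z$ carries a symplectic form $\omega$ which is exact near $\partial W$. Thus $[\omega]$ is a sum of classes with compact support in the interiors of the pieces, and so $c_1(Z)\cdot[\omega]=0$. Taubes \cite{taubes-more,taubes-gr} proved that when $b_2^+\geq 2$ this forces $c_1(Z)=0$. By work of Morgan--Szab\'o \cite{ms}, Bauer \cite{bauer}, and Li \cite{li}, a closed symplectic 4-manifold with torsion $c_1$ has the rational homology of a K3 surface, an Enriques surface, or a torus bundle over a torus. The identity $2\chi+3\sigma=c_1^2=0$ determines the signature in each case, and the triples above are the ones with $b_2^+\geq2$.
\end{proof}

We now describe the finite covers of $Y_g$. Write $t\in\pi_1(Y_h)$ for the class of the circle fiber, which is central.

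\begin{definition}
Let $h\geq2$. A \emph{$k$th root} of $Y_h$ is the cover defined by a homomorphism $\delta:\pi_1(Y_h)\to\Z/k\Z$ with $\delta(t)=1$, equipped with the pullback of $\xi_h$. When $k$ is even, $\delta\bmod 2$ is a spin structure on $\Sigma_h$. We call the root \emph{even} if $k$ is odd, or if $k$ is even and this spin structure has Arf invariant zero.
\end{definition}

If $H\subset\pi_1(Y_g)$ has finite index, then $H\langle t\rangle=\pi_1(Y_h)$ for a finite cover $\Sigma_h\to\Sigma_g$. Moreover $H$ is normal in $H\langle t\rangle$, with cyclic quotient generated by $t$. So the cover of $Y_g$ defined by $H$ is a $k$th root of $Y_h$, where $k$ is the least positive integer with $t^k\in H$.

The orientation-preserving diffeomorphisms of $\Sigma_h$ act on the $k$th roots of $Y_h$. If there are any such roots, then there is one orbit for odd $k$, and there are two orbits for even $k$, distinguished by the Arf invariant; see Geiges--Gonzalo \cite[Section~5]{gg}. Diffeomorphisms of $\Sigma_h$ lift to contactomorphisms of $Y_h$, so \emph{any two even $k$th roots of $Y_h$ are contactomorphic}.

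\begin{lemma}\label{lem:even}
Let $M$ be a $k$th root of $Y_h$, and let $\phi:\pi_1(M)\to\Lambda$ be a surjection onto a free abelian group of rank at least 3. For every $n\geq1$ there is a subgroup $\Lambda'\subset\Lambda$ of index $8n$ such that the cover of $M$ defined by $\phi^{-1}(\Lambda')$ is an even $k$th root of $Y_{h'}$, where $h'-1=8n(h-1)$.
\end{lemma}

\begin{proof}
The circle bundle $M\to\Sigma_h$ has nonzero Euler number, so its fiber is torsion in homology and $\phi$ factors through $\pi_1(\Sigma_h)$. A finite index subgroup of $\Lambda$ therefore defines a cover of $\Sigma_h$, and the corresponding cover of $M$ is the pulled back root. By passing first to any subgroup of index $n$, we may assume that $n=1$.

Choose $\Lambda'$ with $\Lambda/\Lambda'\cong(\Z/2\Z)^3$, and let $c:\Sigma_{h'}\to\Sigma_h$ be the resulting cover. It is determined by a 3-dimensional subspace $A\subset H^1(\Sigma_h;\Z/2\Z)$, whose elements we view as flat line bundles. Suppose that $k$ is even, fix a complex structure on $\Sigma_h$, and let $L$ be the square root of the canonical bundle given by the spin structure. The Arf invariant equals $h^0(L)\bmod 2$, and $a\mapsto h^0(L\otimes a)\bmod 2$ is a polynomial of degree two on $H^1(\Sigma_h;\Z/2\Z)$ \cite{atiyah,johnson}. The projection formula gives
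\[ h^0(c^*L)=\sum_{a\in A}h^0(L\otimes a). \]
This number is even, because a polynomial of degree at most two sums to zero over $(\Z/2\Z)^3$.
\end{proof}

Li, Mak, and Yasui obtained caps for $Y_g$ from Lagrangian surfaces in the 4-torus. We take covers of caps of this kind.

\begin{theorem}\label{thm:caps}
If $h\geq2$ and $8k^4$ divides $h-1$, then every even $k$th root of $Y_h$ has a Calabi-Yau cap $C$ with $b_2^+(C)\geq2$.
\end{theorem}

\begin{proof}
Embed a complex curve $\Theta$ of genus 2 in its Jacobian $J$; the map $\pi_1(\Theta)\to\pi_1(J)=\Z^4$ is onto. The real part of a nonzero holomorphic 2-form is a translation-invariant symplectic form on $J$, for which $c_1=0$ and $\Theta$ is Lagrangian. Let $\Theta_k$ be the preimage of $\Theta$ under multiplication by $k$. It is a connected Lagrangian surface of genus $k^4+1$, its fundamental group still surjects onto $\pi_1(J)$, and $[\Theta_k]=k^2[\Theta]$.

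The complement $C_0$ of a Weinstein neighborhood of $\Theta_k$ is a Calabi-Yau cap for $Y_{k^4+1}$. It carries the orthogonal complement of $[\Theta_k]$ in $H_2(J;\Q)$, so $b_2^+(C_0)\geq2$. Since $[\Theta_k]$ vanishes mod $k$, some class in $H^1(C_0;\Z/k\Z)$ takes the value 1 on the meridian of $\Theta_k$. This class defines a cover $C_1\to C_0$ whose boundary is a $k$th root of $Y_{k^4+1}$.

The map $\pi_1(C_1)\to\pi_1(J)$ remains onto when restricted to $\pi_1(\partial C_1)$. Apply Lemma~\ref{lem:even} to this restriction, with $n=(h-1)/8k^4$, and let $C\to C_1$ be the cover defined by the preimage of $\Lambda'$. Then $\partial C$ is connected and is an even $k$th root of $Y_h$. The first Chern class of $C$ vanishes, and $b_2^+(C)\geq b_2^+(C_0)$ by the transfer. As all even $k$th roots of $Y_h$ are contactomorphic, $C$ is a cap for each of them.
\end{proof}

\section{The finite covers of exact fillings}\label{sec:covers}

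For the rest of the paper, unless we say otherwise, $W$ is a Calabi-Yau filling of $(Y_g,\xi_g)$. Every exact filling is one, by \cite[Theorem~1.4]{lmy}. We set $G=\pi_1(W)$ and $\pi=\pi_1(\Sigma_g)$, and we write
\[ \iota:\pi_1(Y_g)\to G, \qquad p:\pi_1(Y_g)\to\pi \]
for the maps induced by inclusion and projection. The kernel of $p$ is generated by $t$, and we put $\tau=\iota(t)$.

The rational homology of $W$ is found just as for exact fillings in \cite[Section~3]{svhm}.

\begin{proposition}\label{prop:betti}
We have $b_1(W)=2g$, $b_2(W)=1$, and $b_3(W)=0$, and the map $H_1(Y_g;\Q)\to H_1(W;\Q)$ is an isomorphism.
\end{proposition}

\begin{proof}
By \cite[Section~2]{svhm}, the K3 surface decomposes as $D_g\cup X_g$, where $X_g$ is a simply connected Calabi-Yau cap with $b_2^+=2$ and $b_2^-=19$. Proposition~\ref{prop:closed} shows that $Z=W\cup X_g$ has the Betti numbers and signature of K3. Hence $\chi(W)=2-2g$ and $\sigma(W)=1$. We also have $H_1(W,Y_g;\Q)=H_1(Z,X_g;\Q)=0$. So $b_3(W)=0$ by duality, and $H_1(Y_g;\Q)=\Q^{2g}$ surjects onto $H_1(W;\Q)$. Therefore
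\[ 1=\sigma(W)\leq b_2(W)=b_1(W)+1-2g\leq1, \]
and equality holds throughout.
\end{proof}

The next theorem replaces the surjectivity of $\iota$ which one has in the Stein case. The Euler characteristic count at the end of its proof is modeled on one in \cite[Section~4]{svhm}.

\begin{theorem}\label{thm:dense}
If $q:G\to Q$ is a surjection onto a finite group, then $q\circ\iota$ is onto and $q(\tau)=1$. Thus every connected finite cover of $W$ is a Calabi-Yau filling of $(Y_h,\xi_h)$, for a cover $\Sigma_h\to\Sigma_g$ of the same degree.
\end{theorem}

\begin{proof}
Let $k$ be the order of $q(\tau)$. The cover $M\to Y_g$ defined by $\ker(q\circ\iota)$ is a $k$th root of some $Y_{h_0}$. Let $\phi:G\to\Z^{2g}$ be the projection to $H_1(W)$ modulo torsion. By Proposition~\ref{prop:betti}, the subgroup $\Lambda=\phi(\iota(\pi_1(M)))$ has finite index in $\Z^{2g}$. Take $\Lambda'\subset\Lambda$ as in Lemma~\ref{lem:even}, with $n=k^4$, and let $W'\to W$ be the finite regular cover defined by
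\[ \ker(q)\cap\phi^{-1}(\Lambda'). \]
Each component of $\partial W'$ is then an even $k$th root of $Y_h$, where $h-1=8k^4(h_0-1)$. Note that $h\geq9$.

Suppose that $\partial W'$ has $m$ components. Attaching the cap $C$ of Theorem~\ref{thm:caps} to each of them gives a closed manifold $Z$ with $b_2^+(Z)\geq2m$. By Proposition~\ref{prop:closed} we have $m=1$ and $b_1(Z)\leq4$. So the intermediate cover defined by $\ker(q)$ has connected boundary too, which means that $q\circ\iota$ is onto.

The degree of $W'\to W$ can now be computed on the boundary. It equals $k(h-1)/(g-1)$, so $\chi(W')=-2k(h-1)$. The group $H_1(W',\partial W')\cong H_1(Z,C)$ is a quotient of $H_1(Z)$ and so has rank at most 4. It follows that $b_3(W')\leq4$ and that $b_1(W')\leq b_1(\partial W')+4=2h+4$. Hence
\[ 2k(h-1)\leq b_1(W')+b_3(W')-1\leq 2h+7, \]
and since $h\geq9$ we must have $k=1$.

For the last assertion, apply this to the monodromy of a connected finite cover: $\pi_1(Y_g)$ acts transitively on the fiber, and $t$ acts trivially.
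\end{proof}

\begin{corollary}\label{cor:homology}
The map $H_1(Y_g)\to H_1(W)$ is onto, with kernel generated by $[t]$. Thus $H_1(W)\cong H_1(\Sigma_g)$. Moreover $H_2(W)\cong\Z$ and $H_3(W)=0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:dense}, the cokernel of this map has no nontrivial finite quotients, and $[\tau]$ dies in every finite quotient of $H_1(W)$. Both therefore vanish. We get a surjection $H_1(\Sigma_g)\to H_1(W)$, which is injective because $b_1(W)=2g$. Since $H_1(W,Y_g)=0$, the group $H_3(W)\cong H^1(W,Y_g)$ is zero and $H_2(W)\cong H^2(W,Y_g)$ is torsion-free. The latter has rank one by Proposition~\ref{prop:betti}.
\end{proof}

\section{The topology of exact fillings}\label{sec:topology}

\subsection{The fundamental group of an exact filling}

We compare $\pi$ and $G$ by comparing the homomorphisms out of them.

\begin{definition}
An \emph{extension} of a homomorphism $\rho:\pi\to\Gamma$ is a homomorphism $\tilde\rho:G\to\Gamma$ such that $\tilde\rho\circ\iota=\rho\circ p$. If one exists, we say that $\rho$ \emph{extends}.
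\end{definition}

Our aim is to extend the identity map of $\pi$. We will use Mal'cev's theorem, which says that finitely generated subgroups of $\GL_n(R)$ are residually finite for every commutative ring $R$.

\begin{lemma}\label{lem:unique}
Let $\Gamma$ be a finite group, or $\GL_n(R)$ for a commutative ring $R$. Then a homomorphism $\rho:\pi\to\Gamma$ has at most one extension $\tilde\rho$. If $\tilde\rho$ exists, and $\rho(\pi)$ is finite or has finite index in $\tilde\rho(G)$, then $\tilde\rho(G)=\rho(\pi)$.
\end{lemma}

\begin{proof}
Two distinct extensions would remain distinct in some finite quotient $Q$ of the group generated by their images. The resulting map $G\to Q\times Q$ would send $\iota(\pi_1(Y_g))$ into the diagonal, but not all of $G$. This contradicts Theorem~\ref{thm:dense}.

The same theorem says that $\rho(\pi)$ surjects onto every finite quotient of $\tilde\rho(G)$, so it cannot be a proper subgroup of finite index. If it is finite, then it bounds the order of every finite quotient of the residually finite group $\tilde\rho(G)$, and so $|\tilde\rho(G)|\leq|\rho(\pi)|$.
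\end{proof}

\begin{lemma}\label{lem:solvable}
Every homomorphism from $\pi$ to a finite solvable group $Q$ extends.
\end{lemma}

\begin{proof}
We may assume that it is onto. The corresponding cover $\Sigma_h\to\Sigma_g$ is a tower of abelian covers. By Corollary~\ref{cor:homology}, the cover of $Y_g$ induced by the first stage of the tower bounds a cover of $W$. This is again a Calabi-Yau filling of a unit cotangent bundle, so we can repeat the argument, and we find that $Y_h\to Y_g$ bounds a cover of $W$. Its monodromy is an action of $G$ on the set $Q$ which extends the action of $\pi$ by translations. By Lemma~\ref{lem:unique}, the group $G$ also acts by translations.
\end{proof}

Solvable covers are as far as homology alone can take us. To reach the other finite quotients of $\pi$, we deform representations.

\begin{proposition}\label{prop:finite}
Every finite-dimensional unitary representation of $\pi$ extends. So does every homomorphism from $\pi$ to a finite group.
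\end{proposition}

\begin{proof}
The affine variety $\mathcal R=\Hom(\pi,\GL_n(\C))$ is defined over $\Q$. It is irreducible, by a theorem of Rapinchuk, Benyash-Krivetz, and Chernousov \cite{rbc}. It is smooth at every irreducible representation, since the product of commutators $\GL_n^{2g}\to\operatorname{SL}_n$ is a submersion there \cite{goldman}. Let $\mathcal E\subset\mathcal R$ be the set of representations which extend. It is the image under a regular map of the variety of representations of $G$ which kill $\tau$, so it is constructible.

We claim that $\mathcal E$ is Zariski dense. Fix a prime $\ell$ and an embedding of fields $\Q_\ell\subset\C$. The group
\[ \Gamma=\ker\big(\GL_n(\Z_\ell)\to\GL_n(\Z/\ell\Z)\big) \]
is an inverse limit of finite $\ell$-groups. Given $\rho:\pi\to\Gamma$, its reductions mod $\ell^j$ extend by Lemma~\ref{lem:solvable}, and the extensions are compatible by Lemma~\ref{lem:unique}. Thus $\mathcal E$ contains $\Hom(\pi,\Gamma)$, which is open in the set of $\Q_\ell$-points of $\mathcal R$ for the $\ell$-adic topology.

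This open set contains a smooth point. Indeed, $\pi$ surjects onto a free group of rank two, whose generators we can send to a diagonal matrix in $\Gamma$ with distinct eigenvalues and to a matrix in $\Gamma$ with no zero entries; the result is irreducible over $\C$. By the $\ell$-adic implicit function theorem, a regular function with coefficients in $\Q_\ell$ which vanishes on $\Hom(\pi,\Gamma)$ has zero Taylor series at this point. It therefore vanishes on the irreducible variety $\mathcal R$. The same follows for complex coefficients by expanding them in a $\Q_\ell$-basis of $\C$, and the claim is proved. Consequently there is a regular function $\psi$ on $\mathcal R$, not identically zero, with $\{\psi\neq0\}\subset\mathcal E$.

Now let $\rho$ be an irreducible unitary representation. The set $\Hom(\pi,U(n))$ is the fixed locus of the antiholomorphic involution of $\mathcal R$ induced by $A\mapsto(A^*)^{-1}$. Near the smooth point $\rho$ it is thus a totally real submanifold of maximal dimension, and $\psi$ cannot vanish on a neighborhood of $\rho$ in it. Hence $\rho$ is a limit of unitary representations $\rho_j\in\mathcal E$. If $\tilde\rho_j$ extends $\rho_j$, then so does $x\mapsto(\tilde\rho_j(x)^*)^{-1}$, and so $\tilde\rho_j$ is unitary by Lemma~\ref{lem:unique}. Since $\Hom(G,U(n))$ is compact, a subsequence of the $\tilde\rho_j$ converges to an extension of $\rho$.

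Taking direct sums, we extend all unitary representations. A finite group embeds in some $U(n)$, so the last assertion follows from Lemma~\ref{lem:unique}.
\end{proof}

Theorem~\ref{thm:dense} and Proposition~\ref{prop:finite} identify the profinite completions of $\pi$ and $G$. The next step amounts to the known fact that surface groups are left Grothendieck rigid; see Jaikin-Zapirain--Lubotzky \cite{jzl}. We include the short descent argument, which goes back to Grothendieck \cite{grothendieck}.

\begin{theorem}\label{thm:retraction}
There is a surjection $r:G\to\pi$ with $r\circ\iota=p$. Its kernel is the intersection $P$ of the finite index subgroups of $G$.
\end{theorem}

\begin{proof}
There are arithmetic hyperbolic surfaces of genus 2, such as the Bolza surface, and by taking covers there are some of every genus $g\geq 2$. Thus there is a faithful representation $\rho:\pi\to\GL_n(\Z)$ whose image has finite index in the integer points $\mathbf H(\Z)$ of an algebraic subgroup $\mathbf H\subset\GL_n$ defined over $\Q$.

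By Proposition~\ref{prop:finite} and Lemma~\ref{lem:unique}, the reductions of $\rho$ modulo all integers $m\geq1$ have compatible extensions, with unchanged images. These define an extension $\tilde\rho:G\to\GL_n(\widehat\Z)$. The two natural ring maps $\widehat\Z\to\widehat\Z\otimes_\Z\widehat\Z$ agree on $\Z$, so by Lemma~\ref{lem:unique} they agree on every matrix entry $x$ of every element of $\tilde\rho(G)$. That is, $x\otimes1=1\otimes x$. Since $\widehat\Z$ is faithfully flat over $\Z$, this implies $x\in\Z$.

Each element of $\tilde\rho(G)$ is therefore an integer matrix, and for every $m$ it is congruent mod $m$ to an element of $\rho(\pi)$. So it satisfies the equations defining $\mathbf H$. We conclude that $\rho(\pi)\subset\tilde\rho(G)\subset\mathbf H(\Z)$, and Lemma~\ref{lem:unique} gives $\tilde\rho(G)=\rho(\pi)$. We set $r=\rho^{-1}\circ\tilde\rho$.

Since $\pi$ is residually finite, we have $P\subset\ker(r)$. Conversely, a map $q$ from $G$ to a finite group kills $\tau$, so it extends some homomorphism $q_0$ defined on $\pi$. As $q_0\circ r$ is another extension, we have $q=q_0\circ r$. Hence $\ker(r)\subset P$.
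\end{proof}

\subsection{The homology of the infinite cover}

Since $D_g$ is a $K(\pi,1)$, Theorem~\ref{thm:retraction} provides a map
\[ f:W\to D_g \]
which is the identity on $Y_g$ and induces $r$. Composing it with $D_g\to\Sigma_g$ gives the map in Theorem~\ref{thm:main-group}. In this subsection we prove the following.

\begin{theorem}\label{thm:acyclic}
The map $f$ induces an isomorphism on homology with coefficients in $\Z[\pi]$. Equivalently, the cover of $W$ with fundamental group $P$ is acyclic.
\end{theorem}

We already understand the homology of all finite covers of $W$. The following algebraic statement, a linear relative of Scott's separability theorem \cite{scott}, shows that this is enough.

\begin{proposition}\label{prop:module}
Every nonzero finitely presented $\Z[\pi]$-module has a nonzero finite quotient.
\end{proposition}

To prove it we cut $\Sigma_g$ along a nonseparating curve. Let $F$ be the free group on $S=\{\alpha,\alpha_2,\beta_2,\dots,\alpha_g,\beta_g\}$. Then
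\[ \pi=\langle F,\beta\mid\beta\gamma_1\beta^{-1}=\gamma_2\rangle, \qquad\text{where}\quad \gamma_1=\alpha,\quad \gamma_2=\alpha\prod_{i=2}^g[\alpha_i,\beta_i]. \]
In the next two lemmas, $K$ is a field and $N$ is a finitely presented $K[F]$-module. The first is a linear form of Marshall Hall's argument for free groups; compare Rosenmann--Rosset \cite{rr}.

\begin{lemma}\label{lem:hall}
Every finite subset of $N$ lies in a finite-dimensional subspace $B$ for which the natural map
\begin{equation}\label{eq:presentation}
\big(K[F]\otimes_KB\big)\big/\big\langle s\otimes v-1\otimes sv : s\in S,\ v\in B\cap s^{-1}B\big\rangle\longrightarrow N
\end{equation}
is an isomorphism. Moreover, there is a homomorphism from $N$ to a finite-dimensional $K[F]$-module which is injective on $B$.
\end{lemma}

\begin{proof}
Take a finite presentation of $N$ whose generators $e_i$ include the given subset, and let $d$ bound the lengths of the words in its relations. Let $B$ be spanned by the elements $we_i$ with $|w|\leq d$. On the left side of \eqref{eq:presentation} we have $w\otimes e_i=1\otimes we_i$ for $|w|\leq d$, by induction on $|w|$. So the elements $1\otimes e_i$ generate that module and satisfy the relations of $N$, which gives an inverse to \eqref{eq:presentation}.

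For each $s\in S$, extend the isomorphism $s:B\cap s^{-1}B\to sB\cap B$ to a linear automorphism of $B$. This makes $B$ into a $K[F]$-module, and by \eqref{eq:presentation} the identity of $B$ extends to a module map $N\to B$.
\end{proof}

The second lemma lets us make both $\gamma_1$ and $\gamma_2$ satisfy a polynomial equation on given submodules, without causing any further collapse there.

\begin{lemma}\label{lem:filling}
For $i=1,2$, let $E_i\subset N$ be a finitely generated $K[\gamma_i^{\pm1}]$-submodule, and let $x\in E_1$ be nonzero. There is a nonzero polynomial $\varphi\in K[z]$ such that $x\notin\varphi(\gamma_1)E_1$, and such that the $K[F]$-submodule $I$ generated by $\varphi(\gamma_1)E_1$ and $\varphi(\gamma_2)E_2$ satisfies
\[ I\cap E_i=\varphi(\gamma_i)E_i, \qquad i=1,2. \]
\end{lemma}

\begin{proof}
Choose $B$ as in Lemma~\ref{lem:hall}, containing $x$ and generators of $E_1$ and $E_2$. We work in the Cayley tree of $F$, whose edges join $w$ to $ws$ for $s\in S$. For a subtree $T$, put $N_T=\sum_{w\in T}wB$. A \emph{compatible family} on $T$ is a choice of linear functional on $wB$ for each vertex $w\in T$, such that the functionals at adjacent vertices agree on the intersection of their domains. By \eqref{eq:presentation}, compatible families on the whole tree are the same as functionals on $N$. A compatible family on $T$ can be extended to the whole tree, one vertex at a time. It follows that compatible families on $T$ are the same as functionals on $N_T$.

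Let $L_i$ be the axis of $\gamma_i$, which passes through the vertex $1$, and call the translates $wL_i$ \emph{lines}. Only finitely many lines pass through a given vertex. Every edge lies on a line, since each letter of $S$ occurs in $\gamma_2$. No pair of consecutive letters occurs twice among the four cyclic words $\gamma_i^{\pm1}$. Hence the line $L=wL_i$ determines $i$ and the coset $w\langle\gamma_i\rangle$, and distinct lines share at most one edge. We put $I_L=w\varphi(\gamma_i)E_i\subset N_L$, so that $I=\sum_LI_L$ once $\varphi$ has been chosen.

Suppose that $E$ is a finitely generated $K[z^{\pm1}]$-module and $U\subset E$ is a finite-dimensional subspace. Splitting $E$ into torsion and free parts, we see that $U\cap\varphi E=0$ whenever $\varphi$ annihilates the torsion, $\varphi(0)\neq0$, and $\deg\varphi$ is large enough. Now $N_{L_i}$ is a finitely generated $K[\gamma_i^{\pm1}]$-module containing $E_i$, and up to the action of $\gamma_i$ the line $L_i$ has finitely many segments of length at most 2. We can therefore choose $\varphi$ so that
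\begin{equation}\label{eq:window}
N_\sigma\cap I_L=0\quad\text{for every line $L$ and every segment $\sigma\subset L$ of length at most 2.}
\end{equation}
Since $x\in B$, this gives $x\notin\varphi(\gamma_1)E_1$.

Let $y\in E_i\smallsetminus\varphi(\gamma_i)E_i$. We finish by constructing a functional on $N$ which kills $I$ but not $y$. List the lines in order of nondecreasing distance from the vertex $1$, beginning with $L_i$. On $L_i$, take a compatible family whose functional kills $I_{L_i}$ but not $y$. Suppose that the family has been defined on the union $T$ of the lines preceding $L$, and that $T$ is a subtree.

Let $v$ be the vertex of $L$ closest to $1$. Then $v\in T$: either $v=1$, or the last edge of the path from $1$ to $v$ lies on an earlier line. So $T\cup L$ is a subtree. Any earlier line which meets $L$ passes through $v$, since otherwise all of its vertices would be farther from $1$ than $v$ is. Thus $\sigma=T\cap L$ is a segment lying within distance 1 of $v$. By \eqref{eq:window}, the functional already defined on $N_\sigma$ extends to a functional on $N_L$ which kills $I_L$, and this extends our family to $T\cup L$. The lines exhaust the tree, so in the limit we get the required functional.
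\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:module}]
Let $A$ be the given module. We first simplify a finite presentation of $A$, by introducing a new generator for $we$ whenever $e$ is a generator and $w$ is a terminal subword of a word in a relation. Then every relation either has coefficients in $\Z[F]$, or has the form $\beta x_j=y_j$ for generators $x_j$ and $y_j$. After adding more generators $y_j$, we may assume that the $x_j$ generate $A$. The relations of the first kind define a finitely presented $\Z[F]$-module $N_0$. A homomorphism from $A$ to a $\Z[\pi]$-module $U$ is then the same as a $\Z[F]$-linear map $u:N_0\to U$ with $\beta u(x_j)=u(y_j)$ for all $j$.

We begin by finding the following data over some finite field $K$:
\begin{itemize}
\item a finite-dimensional $K[F]$-module $U$ and a nonzero $\Z[F]$-linear map $u:N_0\to U$;
\item $\gamma_i$-invariant subspaces $U_i\subset U$ for $i=1,2$, with every $u(x_j)$ in $U_1$;
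\item an isomorphism $\theta:U_1\to U_2$ with $\theta\gamma_1=\gamma_2\theta$ and $\theta(u(x_j))=u(y_j)$.
\end{itemize}
If $\Q\otimes A=0$, then $A$ is annihilated by a positive integer, and so $A/\ell A\neq0$ for some prime $\ell$. In any case there is a prime field $K$ with $K\otimes A\neq0$, and we may assume that $x_1$ is nonzero there.

Let $E_1\subset K\otimes A$ be the $K[\gamma_1^{\pm1}]$-module generated by the $x_j$, and let $E_2=\beta E_1$ be the $K[\gamma_2^{\pm1}]$-module generated by the $y_j$. Both are finitely presented. Imposing their defining relations on $K\otimes N_0$ gives a finitely presented $K[F]$-module $N$. This still maps to $K\otimes A$, so it contains copies of $E_1$ and $E_2$. Apply Lemma~\ref{lem:filling} with $x=x_1$. The module $N/I$ is finitely presented and contains the finite-dimensional spaces $U_i=E_i/\varphi(\gamma_i)E_i$. By Lemma~\ref{lem:hall}, it maps to a finite-dimensional module $U$ in which both $U_i$ embed. Multiplication by $\beta$ induces the isomorphism $\theta$, and $x_1$ has nonzero image in $U$. This gives the data over $K$. If $K=\Q$, we reduce them modulo a large prime, which is possible because they consist of finitely many matrices subject to finitely many equations and rank conditions.

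With $K$ now finite, we enlarge $U$ so that $\theta$ extends to an automorphism. Choose $n\geq1$ such that $\gamma_1^n$ and $\gamma_2^n$ act trivially on $U$, and put $R=K[z]/(z^n-1)$. Let $F$ act on $R$ with $\alpha$ acting as $z$ and the rest of $S$ acting trivially, so that both $\gamma_i$ act as $z$. The module $U'=U\otimes_KR$, with the diagonal action, contains $U$ as the submodule $U\otimes(1+z+\dots+z^{n-1})$.

Let $U_i'$ denote $U'$ regarded as an $R$-module in which $z$ acts as $\gamma_i$. It is free, with basis given by any basis of $U\otimes1$. Thus $U_1'\cong U_2'$, and both are injective because $R$ is self-injective. Write $U_i'=H_i\oplus H_i'$, where $H_i$ is an injective hull of $U_i$. Then $\theta$ extends to an isomorphism $H_1\to H_2$, and $H_1'\cong H_2'$ by the Krull-Schmidt theorem. So $\theta$ extends to a linear automorphism of $U'$ which conjugates $\gamma_1$ to $\gamma_2$. Letting $\beta$ act by this automorphism makes $U'$ a finite $\Z[\pi]$-module, and $u$ induces a nonzero map $A\to U'$.
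\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Let $C_*$ be the mapping cone of $f$ on cellular chains with $\Z[\pi]$ coefficients; it is a bounded complex of finitely generated free modules. A finite quotient $Q$ of $\pi$ determines a lift $f':W'\to D_h$ of $f$, where $W'$ is a Calabi-Yau filling of $Y_h$. This lift is the identity on the boundary, so it has degree one and is surjective on integral homology. By Corollary~\ref{cor:homology}, applied to $W'$, it is an isomorphism on integral homology. In other words, $\Z[Q]\otimes_{\Z[\pi]}C_*$ is acyclic for every $Q$.

Suppose that $C_*$ is not acyclic, and let $A=H_j(C_*)$ be its lowest nonzero homology group. The $j$-cycles form a direct summand of $C_j$, so $A$ is finitely presented and
\[ \Z[Q]\otimes_{\Z[\pi]}A\cong H_j\big(\Z[Q]\otimes_{\Z[\pi]}C_*\big)=0 \]
for every $Q$. But $A$ has a nonzero finite quotient by Proposition~\ref{prop:module}, and $\pi$ acts on that quotient through some $Q$. This is a contradiction.
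\end{proof}

\subsection{The cobordism type of an exact filling}

We now turn $f$ into a cobordism, using three standard facts from topological surgery theory.

\begin{enumerate}
\item[(a)] The Whitehead group of $\pi$ vanishes, and the assembly map $H_n(\Sigma_g;\mathbf L)\to L_n(\Z[\pi])$ is an isomorphism for all $n$. The corresponding statements hold for every torsion-free hyperbolic group \cite{blr,bl}.
\item[(b)] For $j\geq0$, consider degree one normal maps to $D_g\times[0,1]^j$ which are homeomorphisms on the boundary. Their normal cobordism classes rel boundary correspond bijectively to $H_{4+j}(\Sigma_g;\mathbf L\langle1\rangle)$, and the surgery obstruction is given by assembly. See \cite[Section~18]{ranicki}, and \cite[Chapter~11]{fq} for dimension four.
\item[(c)] A degree one normal map of compact 5-manifolds, whose target has fundamental group $\pi$, has a surgery obstruction in $L_5(\Z[\pi])$ as soon as it is a $\Z[\pi]$-homology equivalence on the boundary. The obstruction is additive under stacking of cobordisms. If it vanishes, then surgery in the interior yields a 2-connected $\Z[\pi]$-homology equivalence, that is, a homotopy equivalence. See Cappell--Shaneson \cite[Chapter~I]{cs}, with coefficient homomorphism the identity of $\Z[\pi]$.
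\end{enumerate}

Since $\Sigma_g$ has dimension two, $H_n(\Sigma_g;\mathbf L\langle1\rangle)\cong H_n(\Sigma_g;\mathbf L)$ for $n\geq4$. So by (a), the surgery obstruction in (b) is a bijection onto $L_{4+j}(\Z[\pi])$.

\begin{theorem}\label{thm:cobordism}
A strong filling $W$ of $(Y_g,\xi_g)$ admits a one-sided s-cobordism $V$ rel boundary to $D_g$ if and only if $c_1(W)$ is torsion. In that case $V$ can be chosen so that $W\hookrightarrow V\simeq D_g$ is homotopic to $f$.
\end{theorem}

\begin{proof}
Suppose that $c_1(W)$ is torsion. The map $f$ is an integral homology equivalence, so it induces an isomorphism in real K-theory. The stable normal bundle of $W$ is thus pulled back from a bundle on $D_g$, and this makes $f$ a degree one normal map which is the identity on the boundary. Its surgery obstruction vanishes, because its kernel complex is contractible by Theorem~\ref{thm:acyclic}. By (b) with $j=0$, there is a normal cobordism rel boundary
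\[ V_0\to D_g\times[0,1] \]
from $f$ to the identity of $D_g$.

Again by Theorem~\ref{thm:acyclic}, this map is a $\Z[\pi]$-homology equivalence on the boundary, so it has an obstruction $s\in L_5(\Z[\pi])$. By (b) with $j=1$, there is a normal map to $D_g\times[0,1]$ which is a homeomorphism on the boundary and has obstruction $-s$. Attach it to the end $D_g$ of $V_0$ and apply (c). We obtain a cobordism $V$ rel boundary and a homotopy equivalence $V\to D_g\times[0,1]$, which restricts to $f$ at one end and to the identity at the other. Hence $D_g\hookrightarrow V$ is a homotopy equivalence, and it is simple by (a).

Conversely, let $W$ be any strong filling for which $V$ exists. Duality gives $H_*(V,W)=0$, so $H_2(W)\cong\Z$ and $\chi(W)=\chi(D_g)$. Also $\sigma(W)=\sigma(D_g)=1$ by cobordism invariance. If $X_g$ is the cap used in Proposition~\ref{prop:betti}, then $Z=W\cup X_g$ has the Euler characteristic and signature of K3, and so $c_1(Z)^2=2\chi(Z)+3\sigma(Z)=0$. Since $c_1(Z)$ vanishes on $X_g$, it is Poincar\'e dual to a class coming from $H_2(W)$. This group is positive definite, so the class is zero, and therefore $c_1(W)=0$.
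\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Condition (1) implies all of the others, since $\pi$ is residually finite and each of its subgroups is free or a surface group. If $P=1$, then $f$ is a homotopy equivalence by Theorems~\ref{thm:retraction} and~\ref{thm:acyclic} and Whitehead's theorem. It is simple by (a), so the cobordism of Theorem~\ref{thm:cobordism} is an s-cobordism. It remains to show that each of (2)--(5) implies $P=1$.

For (2) this is the definition of $P$. For (3) it holds because $P$ is perfect, by Theorem~\ref{thm:acyclic}. If (4) holds, then $\iota$ is onto by Theorem~\ref{thm:dense}, so $P=\iota(\ker p)=\langle\tau\rangle$; being both cyclic and perfect, this group is trivial. Finally, (5) gives
\[ H_1(W,Y_g;\Z[G])\cong H^3(W;\Z[G])=0. \]
The preimage of $Y_g$ in the universal cover of $W$ is then connected, so $\iota$ is onto and (4) holds.
\end{proof}

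\end{document}
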